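\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remk}[thm]{Remark}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\A}{\mathcal A}
\newcommand{\tpsi}{\widetilde\psi}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\vspan}{span}

\begin{document}

\title[Bispectrality and a self-dual factorization]
{Integral operators, bispectrality and\\ a self-dual factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casper and Yakimov proved that the time-band limiting operator of any self-adjoint bispectral Darboux transformation of the exponential, Bessel or Airy function commutes with a formally symmetric differential operator. They also identified these transformations with the Lagrangian loci of the adelic Grassmannians of ranks 1 and 2. We give a short elementary proof of both statements, with the same bound on the order and with the three families treated at once. The point is that self-adjointness is equivalent to one self-dual equation in an algebra with two generators. The commuting operator then comes from a count of linear equations that goes back to Gr\"unbaum and Yakimov, and the classification comes from Lagrange's identity. Neither the structure of the Fourier algebras of the transformed functions nor the involutions of the Grassmannians are needed.
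\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result on commuting operators}
A function $\psi(x,y)$ is \emph{bispectral} when it solves a differential spectral problem in $x$ and another one in $y$ \cite{DG}. Two contours $\Gamma_1,\Gamma_2\subset\mathbb C$ attach to it the time-band limiting operator
\[
(T_\psi f)(x)=\int_{\Gamma_1}K(x,y)f(y)\,dy,\qquad
K(x,y)=\int_{\Gamma_2}\psi(x,z)\psi(y,z)\,dz .
\]
From now on $\psi$ is one of the functions in the following table, where $\nu\in\mathbb C$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}\hline
\text{case}&\psi(x,y)&\xi(x)&\f l\\\hline
\text{exponential}&e^{xy}&x^2&\partial^2\\
\text{Bessel}&\sqrt{xy}\,K_{\nu+1/2}(xy)&x^2&\partial^2-\nu(\nu+1)x^{-2}\\
\text{Airy}&\Ai(x+y)&x&\partial^2-x\\\hline
\end{array}
\]
In all three cases
\begin{equation}\label{base}
\f l_x\psi=\xi(y)\psi,\qquad \f l_y\psi=\xi(x)\psi .
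\end{equation}
Gothic letters denote differential operators, and a subscript shows the variable in which they act. The formal adjoint of $\f a$ is $\f a^*$, and $\f a$ is \textbf{formally symmetric} if $\f a^*=\f a$.

\begin{defn}[{\cite[\S3]{CY}}]\label{def}
A function $\tpsi$ is a \textbf{self-adjoint bispectral Darboux transformation} of $\psi$ if there are nonzero polynomials $p,q$ and differential operators $\f u,\f w$ with meromorphic coefficients such that
\begin{gather}
\f u_x\psi=\f w_y\psi,\qquad \f u^*_x\psi=\f w^*_y\psi,\label{def1}\\
\tpsi=\frac{\f u_x\psi}{p(x)q(y)},\qquad
\psi=\f u_x^*\Big(\frac{\tpsi}{p(x)q(y)}\Big).\label{def2}
\end{gather}
Its \textbf{bidegree} is $(d_1,d_2)=(\ord\f u,\ord\f w)$.
\end{defn}

The construction of commuting differential operators went through the following stages.
\begin{enumerate}
\item Second order operators were found for the sine, Bessel and Airy kernels \cite{SP,S,TW}.
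\item Gr\"unbaum and Yakimov \cite{GY} announced, with an outline but no proofs, an extension to Darboux transformations.
\item Casper and Yakimov \cite[Theorem A]{CY} proved the theorem below. Theirs is the only complete proof known to us. The later papers \cite{CGYZ1,CGYZ2,CGYZ3} use it or carry its method to other settings.
\end{enumerate}

\begin{thmA}
\textup{(i)} Let $\tpsi$ be a self-adjoint bispectral Darboux transformation of $\psi$ of bidegree $(d_1,d_2)$, and let $\Gamma_1,\Gamma_2$ be contours as in \S\ref{contours}. Then $T_{\tpsi}$ commutes with a formally symmetric differential operator whose order is positive and at most $\max(2d_1d_2,2)$.

\textup{(ii)} Up to constant factors, the self-adjoint bispectral Darboux transformations of $e^{xy}$ are in bijection with the points of the Lagrangian locus of Wilson's adelic Grassmannian \cite{W}. The same holds for the Airy function and for the Bessel functions with $\nu\notin\mathbb Z$, with the rank $2$ Grassmannians of \cite{BHY2}.
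\end{thmA}

Part (i) is proved in Section \ref{comm} and part (ii) in Section \ref{class}. In \S\ref{rankone} we check that the theorem covers every normalized rank 1 bispectral function that is an eigenfunction of formally symmetric operators in both variables.

\subsection{The method and its relation to earlier work}
Let $\A$ be the algebra generated by $\xi$ and $\f l$. We show in Section \ref{alg} that Definition \ref{def} amounts to the single equation
\[
\f u^*\,P(\xi)^{-1}\,\f u=Q(\f l),\qquad \f u\in\A,
\]
where $P$ and $Q$ are polynomials. This equation keeps its form when $\xi$ and $\f l$ are exchanged. Both parts of Theorem A are read off from it. In comparison with \cite{CY}, this has three effects.
\begin{enumerate}
\item Invariance under $x\mapsto-x$, which handles the second endpoint of a contour, is visible on the generators of $\A$. In \cite[\S3.3]{CY} it is obtained by proving that the Fourier algebras of $\tpsi$ are closed under adjoints and then identifying an automorphism of them.
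\item One ansatz serves all three cases. The filtered pieces of the Fourier algebras, computed case by case in \cite[\S5]{CY}, are not needed. Of the growth theorem of \cite[\S4]{CY} only a count of unknowns remains, and we do not reprove that theorem.
\item The classification needs neither maximal commutative algebras \cite[\S3.2]{CY} nor the involutions of Wilson's and Sato's Grassmannians \cite[\S\S7.2, 7.4]{CY}.
\end{enumerate}

The simplification lies in these reductions. The counting idea itself is not new. The two kinds of terms in \eqref{ansatz}, the operators $\f s_{jk}$ and the conditions \eqref{bc} come from \cite{GY,CY}. The algebra $\A$ and the treatment of $e^{xy}$ as a Bessel function also occur in \cite{GY}, where membership in a localization of $\A$ is part of the definition. Here it is a consequence of Lemma \ref{member}, whose proof starts from the ad-condition of \cite{DG}. Lemma \ref{dual} is a case of \cite[Theorem 4.2]{BHY1}; see also \cite{KR}, and \cite[\S2]{CGYZ3} for a related cancellation argument. Lemma \ref{lagr} is classical, and is attributed in \cite{Z} to Rellich and Heinz. All of these ingredients are proved below.

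\section{Self-adjoint Darboux transformations and the algebra $\A$}\label{alg}
In this section we reduce Definition \ref{def} to one equation and prove that this equation is self-dual. We use throughout that differential operators have no zero divisors.

\subsection{The algebra and its two anti-involutions}
No nonzero operator in $x$ alone annihilates $\psi$, because by \eqref{base} the functions $\psi(\cdot,y)$ span an infinite dimensional space. The same holds in $y$. Operators in $x$ commute with operators in $y$, so \eqref{base} gives a well defined anti-automorphism $b$ of $\A$ with
\[
b(\xi)=\f l,\qquad b(\f l)=\xi,\qquad \f a_x\psi=b(\f a)_y\psi\quad(\f a\in\A).
\]
Both generators are formally symmetric. Hence $\A^*=\A$, and checking on the generators gives $b^2=\mathrm{id}$ and $b(\f a^*)=b(\f a)^*$.

Let $\sigma$ be the substitution $x\mapsto-x$ in the exponential and Bessel cases, and the identity in the Airy case. We call an operator or a function \textbf{even} if $\sigma$ fixes it, and \textbf{odd} if $\sigma$ changes its sign. The elements of $\A$ are even, and the even polynomials are the polynomials in $\xi$.

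The commutator $[\f l,\xi]$ equals $2\partial$ in the Airy case and $4x\partial+2$ otherwise. So in the Airy case $\A$ consists of all operators with polynomial coefficients. In the other cases $x\partial$ lies in $\A$ and is fixed by $b$. Expanding in powers of $\partial$ or of $x\partial$, respectively, we can clear denominators:
\begin{equation}\label{clear}
\begin{gathered}
\text{if $\f a$ is even and has rational coefficients, then}\\
\text{$R(\xi)\f a\in\A$ for some polynomial $R\ne0$.}
\end{gathered}
\end{equation}

For operators with meromorphic coefficients, write $\f a\sim\f c$ if $\f a_x\psi=\f c_y\psi$ and $\f a_x^*\psi=\f c_y^*\psi$. This relation is linear and reverses products, and $\f a\sim b(\f a)$ for all $\f a\in\A$.

\begin{lem}\label{member}
If $\f a\sim\f c$, then $\f a\in\A$ and $\f c=b(\f a)$.
\end{lem}

\begin{proof}
Let $f\partial^r$ be the leading term of $\f a\neq0$. By induction on $r$, it suffices to find an element of $\A$ with the same leading term.

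For $k>\ord\f c$ we have $\ad_{\f l}^k\f a\sim\pm\ad_\xi^k\f c=0$, so $\ad_{\f l}^k\f a=0$. The coefficient of $\partial^{r+k}$ in this operator is $2^kf^{(k)}$. Thus $f$ is a polynomial, which settles the Airy case.

In the other cases, products of $x^2$, $x\partial$ and $\f l$ have all the leading terms $x^j\partial^r$ with $j\geq0$ and $j+r$ even. So we must show that $x^rf$ is even. This polynomial is a nonzero constant multiple of $\ad_\xi^r\f a$, and each of its monomials $x^k$ is obtained from it by applying a polynomial in $\ad_{x\partial}$. Therefore $x^k\sim\f e$ for some $\f e\ne0$. The relations $(x^k)^*=x^k$, $[\xi,x^k]=0$ and $[x\partial,x^k]=kx^k$ give
\[
\f e^*=\f e,\qquad[\f e,\f l]=0,\qquad[\f e,x\partial]=k\f e .
\]
By the second relation $\f e$ has constant leading coefficient. By the third its order is then $k$, and by the first this order is even.
\end{proof}

\subsection{The self-dual factorization}

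\begin{lem}\label{dual}
Let $P,Q$ be nonzero polynomials and suppose that
\begin{equation}\label{main}
\f u^*P(\xi)^{-1}\f u=Q(\f l),\qquad \f u\in\A .
\end{equation}
Then $\f w=b(\f u)$ satisfies
\begin{equation}\label{main2}
\f w^*Q(\xi)^{-1}\f w=P(\f l).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{clear} there is $R\neq0$ with $\f c:=R(\xi)\f w^*Q(\xi)^{-1}\in\A$. Applying $b$ to $\f c\,Q(\xi)=R(\xi)\f w^*$ gives $Q(\f l)\,b(\f c)=\f u^*R(\f l)$. Substitute \eqref{main} and cancel $\f u^*$ to get $\f u\,b(\f c)=P(\xi)R(\f l)$. Applying $b$ again gives $\f c\,\f w=R(\xi)P(\f l)$. Now cancel $R(\xi)$.
\end{proof}

\begin{prop}\label{struct}
The data of Definition \ref{def} are exactly the solutions of \eqref{main}, with $\f w=b(\f u)$, $p^2=P(\xi)$ and $q^2=Q(\xi)$. For every solution, the operators
\[
\f n=p^{-1}\f u,\qquad \f m=q^{-1}\f w
\]
have constant leading coefficients, each of $p,q,\f n,\f m$ is even or odd, and
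\begin{equation}\label{four}
\begin{aligned}
\f n_x\psi&=q(y)\tpsi,&\qquad \f n_x^*\tpsi&=q(y)\psi,\\
\f m_y\psi&=p(x)\tpsi,&\qquad \f m_y^*\tpsi&=p(x)\psi .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Take data as in Definition \ref{def}. Then $\f u\sim\f w$ by \eqref{def1}. By \eqref{def2} the formally symmetric operator $\f e=\f u^*p^{-2}\f u$ satisfies $\f e_x\psi=q(y)^2\psi$, so $\f e\sim q^2$. Lemma \ref{member} gives $\f u,\f e\in\A$, $\f w=b(\f u)$ and $q^2=b(\f e)\in\A$. Hence $q^2=Q(\xi)$ for a polynomial $Q$, and $\f e=Q(\f l)$. Since $\f u$ and $\f e$ are even, $\f u^*(\sigma(p)^{-2}-p^{-2})\f u=0$. So $p^2=P(\xi)$ for a polynomial $P$, and \eqref{main} holds.

Now take any solution of \eqref{main}, and compare leading coefficients in \eqref{main} and in \eqref{main2}. Up to constants, $P(\xi)$ and $Q(\xi)$ are the squares of the leading coefficients of $\f u$ and $\f w$. So their square roots $p$ and $q$ are rational, hence polynomial, and $\f n,\f m$ have constant leading coefficients. Since $p^2$ and $q^2$ are even, each of $p,q,\f n,\f m$ is even or odd. The two equations now read
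\[
\f n^*\f n=Q(\f l),\qquad \f m^*\f m=P(\f l).
\]
Together with \eqref{base}, they give \eqref{four} for $\tpsi=q(y)^{-1}\f n_x\psi=p(x)^{-1}\f m_y\psi$. The first line of \eqref{four} is \eqref{def2}, and \eqref{def1} holds because $\f u\in\A$.
\end{proof}

\section{Construction of the commuting differential operator}\label{comm}
In this section we prove Theorem A(i). We keep the notation of Proposition \ref{struct}, and write $T$ for $T_{\tpsi}$ and $K$ for its kernel.

\subsection{Contours and boundary terms}\label{contours}
The contours are smooth curves that contain their finite endpoints. We make the following assumptions, all of which are among the hypotheses of \cite[\S5]{CY}.
\begin{enumerate}
\item[(C1)] In the exponential and Bessel cases, $\Gamma_i$ is a finite curve from $-t_i$ to $t_i$. In the Airy case it runs from $t_i$ to $\infty$, and for all $j,k,r\ge0$ the integral $\int_{\Gamma_2}|z^r\partial_x^j\partial_z^k\tpsi(x,z)|\,|dz|$ is bounded for $x\in\Gamma_1$.
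\item[(C2)] The function $\tpsi$ is holomorphic near $\Gamma_1\times\Gamma_2$.
\item[(C3)] If $\f d_x\tpsi=\f b_y\tpsi$, then $\f d$ has no poles on $\Gamma_1$ and $\f b$ has none on $\Gamma_2$.
\end{enumerate}
We say that $\f d$ \textbf{commutes} with $T$ if $\f d(Tf)=T(\f df)$ for all smooth compactly supported $f$ on $\Gamma_1$. These functions need not vanish at the finite endpoints.

\begin{remk}
We use (C3) only for the explicit operators below. It can therefore be replaced by the requirement that $\Gamma_1$ avoid the zeros of $p$, that $\Gamma_2$ avoid those of $q$, and that both avoid $0$ in the Bessel case.
\end{remk}

\begin{lem}\label{boundary}
Let $\f d$ be an even, formally symmetric operator of order at most $2N$, with rational coefficients and no poles on $\Gamma_i$. Then $\f d=\sum_{j=0}^N\partial^jf_j\partial^j$, where the $f_j$ are even, are regular on $\Gamma_i$, and depend linearly on $\f d$. Under the $N(N+1)/2$ linear conditions
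\begin{equation}\label{bc}
f_j^{(k)}(t_i)=0,\qquad 0\le k<j\le N,
\end{equation}
integration by parts turns $\int_{\Gamma_i}(\f dg)h$ into $\int_{\Gamma_i}g(\f dh)$ with no contribution from the finite endpoints.
\end{lem}

\begin{proof}
A nonzero formally symmetric operator has even order. Subtracting the operator $\partial^jf_j\partial^j$ with the same leading term and repeating gives the expansion, which is unique. If $-t_i$ is also an endpoint, then \eqref{bc} holds there by evenness. Every boundary term produced by $\partial^jf_j\partial^j$ has a factor $(f_jg^{(j)})^{(k)}$ or $(f_jh^{(j)})^{(k)}$ with $k<j$, and these vanish by \eqref{bc}.
\end{proof}

\subsection{The ansatz}
For $j,k\ge0$ put
\[
\f s_{jk}=\f l^j\xi^k+\xi^k\f l^j\in\A .
\]
These operators are formally symmetric and satisfy $b(\f s_{jk})=\f s_{kj}$. They are linearly independent, since their leading terms are $2\xi^k\partial^{2j}$.

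\begin{thm}\label{exist}
Suppose that $N:=d_1d_2>0$. There are
\begin{equation}\label{spaces}
\begin{aligned}
\f a&\in\vspan\{\f s_{jk}: j\le N-d_1,\ k\le N\},\\
\f c&\in\vspan\{\f s_{jk}: j<d_1,\ k\le N-d_2\}
\end{aligned}
\end{equation}
such that $\f n\f a\f n^*+p\,\f c\,p$ has positive order and commutes with $T$.
\end{thm}

\begin{proof}
\emph{Step 1: a pair of operators.} For $\f a,\f c$ as in \eqref{spaces}, set
\begin{equation}\label{ansatz}
\f d=\f n\,\f a\,\f n^*+p\,\f c\,p,\qquad
\f b=q\,b(\f a)\,q+\f m\,b(\f c)\,\f m^* .
\end{equation}
Both are even and formally symmetric, with rational coefficients and order at most $2N$. By \eqref{four},
\begin{align*}
(\f n\f a\f n^*)_x\tpsi&=q(y)\,\f n_x\f a_x\psi=q(y)\,b(\f a)_y\,\f n_x\psi=(q\,b(\f a)\,q)_y\tpsi,\\
(p\,\f c\,p)_x\tpsi&=p(x)\,\f c_x\f m_y\psi=\f m_y\,b(\f c)_y\,p(x)\psi=(\f m\,b(\f c)\,\f m^*)_y\tpsi .
\end{align*}
Hence $\f d_x\tpsi=\f b_y\tpsi$. By (C3), Lemma \ref{boundary} applies to $\f d$ on $\Gamma_1$ and to $\f b$ on $\Gamma_2$.

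\emph{Step 2: the count.} Imposing \eqref{bc} on $\f d$ at $t_1$ and on $\f b$ at $t_2$ gives $N^2+N$ homogeneous linear equations. The number of unknowns in \eqref{spaces} is
\[
(N-d_1+1)(N+1)+d_1(N-d_2+1)=N^2+N+1 .
\]
Fix a solution $(\f a,\f c)\ne(0,0)$.

\emph{Step 3: the order is positive.} If $\f a\ne0$, then $\f n\f a\f n^*$ has order at least $2d_1$ and $p\,\f c\,p$ has smaller order. So $\ord\f d\ge2d_1>0$. If $\f a=0$, then $\ord\f d=\ord\f c$. Were this zero, we would have $\f c=R(\xi)$ for a polynomial $R\neq0$. Then $\f b=\f mR(\f l)\f m^*$ would have positive order and constant leading coefficient, contrary to \eqref{bc}.

\emph{Step 4: commutativity.} Lemma \ref{boundary} on $\Gamma_2$ gives
\[
\f d_xK=\int_{\Gamma_2}\big(\f b_z\tpsi(x,z)\big)\tpsi(y,z)\,dz
=\int_{\Gamma_2}\tpsi(x,z)\,\f b_z\tpsi(y,z)\,dz=\f d_yK .
\]
The same lemma on $\Gamma_1$ then gives
\[
\f d(Tf)=\int_{\Gamma_1}(\f d_yK)\,f\,dy=\int_{\Gamma_1}K\,(\f df)\,dy=T(\f df).
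\]

It remains to justify the first display when $\Gamma_2$ is infinite. By (C1), each function $z^r\partial_x^j\partial_z^k\tpsi$ is integrable in $z$ together with its $z$-derivative, so it tends to $0$ at $\infty$. Since $\f b$ has rational coefficients, there is no boundary term there. Next, (C1) and the fundamental theorem of calculus, applied in $z$ and in $x$, show that $\sup_{x\in J}|\partial_x^j\tpsi(x,z)|$ is bounded and integrable on $\Gamma_2$ for every compact arc $J\subset\Gamma_1$. This permits differentiation under the integral sign.
\end{proof}

\begin{proof}[Proof of Theorem A\textup{(i)}]
Theorem \ref{exist} covers the case $d_1d_2>0$. If $d_1=0$, then $\f n$ is a constant and $q=\pm\f n$, so $\tpsi=\pm\psi$. The same conclusion holds if $d_2=0$. In these cases let $\f d$ be the anticommutator of $\xi-\xi(t_1)$ and $\f l-\xi(t_2)$, which is the classical choice (cf.\ \cite{GVZ}), and let $\f b=b(\f d)$. Both have order $2$, with leading coefficients $2(\xi-\xi(t_1))$ and $2(\xi-\xi(t_2))$. Thus \eqref{bc} holds with $N=1$, and Step 4 applies.
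\end{proof}

\begin{ex}
For $\psi=e^{xy}$, equation \eqref{main} has the solution $\f u=\sqrt{-1}\,(x\partial-1)$ with $p=x$ and $q=y$. Then $\tpsi$ is proportional to $e^{xy}(1-1/(xy))$, and $N=1$. Here $\f a=\alpha x^2+\beta$ and $\f c=\gamma$, and the two equations are $\alpha t_1^2+\beta=0$ and $\alpha t_2^2+\gamma=0$. Taking $\alpha=1$ gives
\[
\f d=\partial\,(x^2-t_1^2)\,\partial-t_2^2x^2+2t_1^2x^{-2}.
\]
\end{ex}

\section{Classification by Lagrangian subspaces}\label{class}
In this section we recall the definitions that enter Theorem A(ii), and deduce it from Proposition \ref{struct}. In the Bessel case we assume $\nu\notin\mathbb Z$. Kernels of operators are taken on a small disc free of singularities.

\subsection{The Grassmannians and their Lagrangian loci}
Let $\Gr(\psi)$ be the adelic Grassmannian of \cite{W} in the exponential case, and its rank 2 analog from \cite{BHY2} otherwise. As in \cite{BHY2} and \cite[\S7]{CY}, we describe it by Darboux transformations. A point is presented by a pair $(\f h,V)$, where
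\begin{enumerate}
\item $\f h$ is a monic polynomial in $\partial$ in the exponential case, and in $\f l$ otherwise;
\item $V$ is a subspace of $\ker\f h$ such that the monic operator $\f v$ with kernel $V$ has rational coefficients and, in the Bessel case, is even or odd.
\end{enumerate}
The \textbf{wave function} of the pair is $\psi_V=q_V(y)^{-1}\f v_x\psi$. Two pairs present the same point exactly when their wave functions are proportional.

The normalizing factor $q_V$ is the following. Choose a polynomial $p\neq0$ such that $p\f v$ lies in $\A$ or, in the exponential case, merely has polynomial coefficients. Then $(p\f v)_x\psi=\f w_y\psi$ for an operator $\f w$, and $q_V$ is the leading coefficient of $\f w$. Up to a constant it does not depend on $p$, because passing to a multiple of $p$ multiplies $\f w$ by an operator with constant leading coefficient.

Suppose that $\f h^*=\f h$. The \textbf{bilinear concomitant} of $\f h$ is the skew-symmetric bilinear differential expression $\mathcal C$ determined by Lagrange's identity
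\[
\mathcal C(f,g)'=g\,(\f hf)-f\,(\f hg).
\]
It takes constant values on $\ker\f h$, and so defines a bilinear form there.

\begin{defn}[{\cite[\S\S7.3, 7.4]{CY}}]\label{locus}
The \textbf{Lagrangian locus} of $\Gr(\psi)$ is the set of points that have a presentation in which $\f h^*=\f h$, $V^\perp=V$ with respect to $\mathcal C$, and $V$ is $\sigma$-invariant. The last condition means that $\f v$ is even or odd.
\end{defn}

\subsection{The classification in ranks 1 and 2}

\begin{lem}\label{lagr}
Let $\f h$ be monic and formally symmetric, and let $\f v$ be the monic operator whose kernel is a given subspace $V\subseteq\ker\f h$. Write $\f h=\f r\f v$. Then $V^\perp=\ker\f r^*$. In particular $\mathcal C$ is nondegenerate, and $V^\perp=V$ if and only if $\f h=\pm\f v^*\f v$.
\end{lem}

\begin{proof}
Let $g\in\ker\f h$. The operator $\f c=\mathcal C(\cdot,g)$ satisfies $\partial\circ\f c=g\,\f r\f v$. Now $g\in V^\perp$ means that $\f c$ annihilates $V$, that is, $\f c=\f e\f v$ for some $\f e$. By cancellation this is equivalent to $g\,\f r=\partial\circ\f e$ for some $\f e$. After taking adjoints, it says that $\f r^*\circ g$ is right divisible by $\partial$, that is, $g\in\ker\f r^*$. Also $\ker\f r^*\subseteq\ker\f h$, because $\f h=\f v^*\f r^*$. Hence $V^\perp=\ker\f r^*$.

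The case $V=\ker\f h$ gives nondegeneracy. Finally $\pm\f r^*$ is monic, so $\ker\f r^*=V$ if and only if $\f r^*=\pm\f v$.
\end{proof}

\begin{proof}[Proof of Theorem A\textup{(ii)}]
Let $\tpsi$ be a self-adjoint bispectral Darboux transformation, with data as in Proposition \ref{struct}. Let $\f v$ and $\f h$ be the monic constant multiples of $\f n$ and of $\f n^*\f n=Q(\f l)$, and let $V=\ker\f v$. Then $\f v$ has rational coefficients and is even or odd, and $\f h=\pm\f v^*\f v$. By Lemma \ref{lagr}, the pair $(\f h,V)$ presents a point of the Lagrangian locus. Since $q$ is proportional to the leading coefficient of $b(p\f n)$, the wave function $\psi_V$ is proportional to $\tpsi$.

Conversely, let $(\f h,V)$ be as in Definition \ref{locus}. Then $\f h$ is a polynomial in $\f l$; in the exponential case this follows from $\f h^*=\f h$. By Lemma \ref{lagr}, $\f v^*\f v=Q(\f l)$ for a polynomial $Q$. One of $\f v$ and $x\f v$ is even, so \eqref{clear} gives an even or odd polynomial $p\ne0$ with $\f u=p\f v\in\A$. This $\f u$ solves \eqref{main} with $P(\xi)=p^2$. By Proposition \ref{struct} it defines a self-adjoint bispectral Darboux transformation, which is again proportional to $\psi_V$.

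Thus the transformations and the wave functions of the Lagrangian locus are the same functions up to constant factors.
\end{proof}

\subsection{Self-adjoint bispectral functions of rank 1}\label{rankone}
The proof of Theorem A is complete. In rank 1 the result is also stated in \cite{CY} under an intrinsic hypothesis, and we finish by recovering that form. By Wilson's theorem \cite{W}, the normalized bispectral functions of rank 1 are the wave functions of $\Gr(e^{xy})$ with $q_V$ monic, and each has an expansion at infinity
\[
\psi_V=e^{xy}\Big(1+\sum_{j,k\ge1}c_{jk}x^{-j}y^{-k}\Big).
\]

\begin{prop}
If $\psi_V$ is an eigenfunction of a nonconstant formally symmetric operator in each variable, then it is a self-adjoint bispectral Darboux transformation of $e^{xy}$.
\end{prop}

\begin{proof}
Consider the algebra of formal series in the monomials $x^j\partial^k$, with $j,k\in\mathbb Z$ bounded above. The map $b$ extends to its anti-automorphism $x^j\partial^k\mapsto x^k\partial^j$. Checking on $x$ and $\partial$ gives $b(b(\f a)^*)=\sigma(\f a)^*$. Put
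\[
\f k=\f v\,q_V(\partial)^{-1}=1+\sum c_{jk}x^{-j}\partial^{-k}.
\]
Let $\f d_x\psi_V=g(y)\psi_V$, where $\f d=\f d^*$ is nonconstant. Then $g$ is rational and $\f d\f k=\f k\,g(\partial)$, so $g$ is nonconstant. Combining this identity with its adjoint gives
\[
\f k^*\f k\,g(\partial)=g(-\partial)\,\f k^*\f k .
\]
The terms free of $x$ show that $g$ is even, so $g(\partial)$ commutes with $\f k^*\f k$. If $\f k^*\f k-1$ had a top term $x^{-r}h(\partial)\ne0$ in powers of $x$, then $r\ge1$, and the commutator would have the top term $-rx^{-r-1}g'(\partial)h(\partial)\neq0$. Hence $\f k^*\f k=1$.

The same argument in $y$ gives $b(\f k)^*b(\f k)=1$. Applying $b$ yields $\f k\,\sigma(\f k)^*=1$, and therefore $\sigma(\f k)=\f k$. Put $q(y)=q_V(y)q_V(-y)$. Then $\f n=\f k\,q(\partial)=\f v\,q_V(-\partial)$ is an even differential operator with rational coefficients, and $\f n^*\f n=q(\partial)^2$. By \eqref{clear} and Proposition \ref{struct}, the function $\psi_V=q(y)^{-1}\f n_xe^{xy}$ is a self-adjoint bispectral Darboux transformation.
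\end{proof}

\end{document}
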